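\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{\bf The Morse decomposition theorem for random semiflows:
arbitrary entire orbits and the converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We first prove, for random semiflows, both directions of Conley's
description of Morse decompositions by entire orbits. For nontrivial
noise, finitely many disjoint invariant random compact sets form a Morse
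decomposition if and only if they contain, in the prescribed order, the
pull-back limit sets of every entire orbit, taken relative to suitable
random transition times. We then settle Liu's question whether the
ordinary pull-back limit sets of every entire orbit lie in the union of
the Morse sets. They do after a set of times of finite Lebesgue measure
is discarded. They also do along every deterministic set of times which,
near infinity, has boundedly many points per unit interval. Along any
other set of times, for nontrivial noise, the limit set of a generic
entire orbit is the whole invariant set. In particular, one assertion of
Liu's theorem needs correction.
\end{abstract}

\section{Introduction}

This paper is concerned with the random version of the following theorem,
due to Conley \cite{Con} for flows and to Rybakowski \cite{Ryb} for
semiflows.

\begin{theorem}\label{det}{\bf (Morse decomposition theorem).}
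Assume that $M_1,\dots,M_n$ are disjoint nonempty compact invariant
subsets of a compact invariant set $S$ of a continuous semiflow. They are
the Morse sets of a filtration of $S$ by attractors if and only if every
entire orbit in $S$ either lies in one $M_k$, or has its omega-limit set
in some $M_p$ and its alpha-limit set in some $M_q$ with $p<q$.
\end{theorem}

For random flows, Morse decompositions based on attraction in probability
were introduced by Ochs \cite{Och} and by Crauel, Duc and Siegmund
\cite{CDS}; see \cite{ACR} for recent work on them. Liu, Ji and Su
\cite{LJS} used pull-back attractors and related the resulting
decompositions to Lyapunov functions. Liu \cite{Liu} carried the theory
over to random semiflows, the setting needed for stochastic PDEs.
Caraballo, Langa and Liu \cite{CLL} developed it further in terms of
Lyapunov functions and stability.

The result closest to ours is \cite[Theorem 4.1]{Liu}. It deals with the
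pull-back limit sets $\Omega_\sigma(\omega)$ and $\Omega^*_\sigma(\omega)$
of an entire orbit $\sigma$, that is, with the limit points of
$\sigma_t(\theta_{-t}\omega)$ as $t\to+\infty$ and as $t\to-\infty$. Its
part (i) asserts that through each random variable in $S$ there is {\em at
least one} entire orbit whose two limit sets lie in the union $M_D$ of the
Morse sets. Its parts (ii) and (iii) exclude cycles. Whether (i) holds for
{\em every} entire orbit is left open in \cite[Remark 4.4]{Liu}, and no
converse is given.

A simple example shows that the question needs care. Let $\phi_t$ be the
flow of $\dot x=x-x^3$ on $S=[-1,1]$, with Morse sets $\{-1\}$, $\{1\}$,
$\{0\}$, and regard it as a random flow over the Wiener shift
$\theta_t\omega=\omega(t+\cdot)-\omega(t)$. The only entire orbit through
$x(\omega)=\sin\omega(1)$ satisfies
\[
\sigma_t(\theta_{-t}\omega)=\phi_t\big(\sin(\omega(1-t)-\omega(-t))\big).
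\]
Almost surely this is a continuous function of $t$ which takes both values
$\pm1$ at arbitrarily large positive and negative times. Hence
$\Omega_\sigma=\Omega^*_\sigma=[-1,1]$, and part (i) of
\cite[Theorem 4.1]{Liu} does not hold as stated. Its proof uses the
assertion \cite[Lemma 4.3]{LJS} that a local attractor pull-back attracts
every random compact subset of its basin. That assertion fails for the
attractor $\{1\}$ and the random point $|x|$, with its zeros replaced by
$1$. The difficulty is that the time at which $\sigma(\omega)$ moves from
one Morse set to another is unbounded in $\omega$, while a pull-back limit
uses a different realization for each $t$.

We obtain the following results by keeping track of these transition
times.

1) {\em Theorem \ref{det} has a random counterpart in both directions.}
One has to let the distance from $t$ to the transition times tend to
infinity, instead of $|t|$. For a Morse decomposition, the resulting limit
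sets of every entire orbit lie in the corresponding Morse sets. If the
noise is nontrivial, this property characterizes Morse decompositions. For
arbitrary noise they are characterized by a uniform form of it (Theorem
\ref{main}).

2) {\em Liu's question has a sharp answer.} For every entire orbit,
$\sigma_t(\theta_{-t}\omega)$ approaches $M_D(\omega)$ as $|t|\to\infty$
outside a random set of finite Lebesgue measure. It does so without
exception along every deterministic $T\subset\RR$ with
\begin{equation}\label{sparse}
\limsup_{|r|\to\infty}\#(T\cap[r,r+1])<\infty,
\end{equation}
for instance along the integers (Theorem \ref{every}). If (\ref{sparse})
fails and the noise is nontrivial, then in {\em every} system the limit
set along $T$ of a generic entire orbit is all of $S$ (Theorem
\ref{generic}).

3) {\em Two natural strengthenings are false.} Pathwise convergence of all
orbits in the right order does not imply a Morse decomposition (Example
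\ref{ex1}). The conclusion along the integers fails for the weak Morse
decompositions of \cite{CDS} (Example \ref{ex2}).

Section 2 fixes the definitions. Generic orbits are treated first, in
Section 3, because they are the tool for the converse in 1). Section 4
contains the remaining results.

\section{Preliminaries}

Let $X$ be a Polish space with a complete metric $d\le1$. We put
$d(x,\emptyset)=1$ and $d(A|B)=\sup_{x\in A}d(x,B)$, an empty supremum of
distances being $0$.

\begin{definition}
Let $(\theta_t)_{t\in\RR}$ be a jointly measurable, measure preserving flow
on a probability space $(\Omega,\mathcal F,\PP)$. A {\em random semiflow}
is a measurable map $\varphi:\RR^+\times\Omega\times X\to X$, continuous
in the last variable, such that $\varphi(0,\omega)={\rm id}$ and
$\varphi(t+u,\omega)=\varphi(t,\theta_u\omega)\circ\varphi(u,\omega)$ for
all $t,u\ge0$ and all $\omega$.
\end{definition}

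We assume neither continuity in time nor ergodicity. The $\sigma$-algebra
of invariant events is denoted by $\mathcal I$. As usual, invariance and
the defining relations between random sets are required on a
$\theta$-invariant measurable set of full measure, and we may replace
$\Omega$ by such a set.

A {\em random compact set} $K$ has compact values, and $d(x,K(\cdot))$ is
measurable for each $x$. It is {\em invariant} if
$\varphi(t,\omega)K(\omega)=K(\theta_t\omega)$ for $t\ge0$. We fix a
nonempty invariant random compact set $S$, for instance a global random
attractor. A set $U\subset S$ is {\em random open in $S$} if
$S\backslash U$ is a random compact set. We use the following standard
facts; see \cite[Chapter III]{CV} and \cite[Chapter 2]{Cra}.
\begin{itemize}
\item A nonempty random compact set is, for each $\omega$, the closure of
the values of a sequence of measurable selections.
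\item Countable intersections of random compact sets are random compact
sets. So is the zero set in $S(\omega)$ of a real function which is
measurable in $\omega$ and continuous in $x$.
\item If $Y$ is Polish, the projection to $\Omega$ of a set in
$\mathcal F\otimes\mathcal B(Y)$ belongs to the universal completion
$\mathcal F^u$.
\end{itemize}
The next two definitions follow \cite[Section 4]{Liu}.

\begin{definition}
For a random set $U$ let
\[
\Omega_U(\omega)=\bigcap_{m\ge1}\overline{\bigcup_{t\ge m}
\varphi(t,\theta_{-t}\omega)U(\theta_{-t}\omega)}.
\]
An invariant random compact set $A\subset S$ is an {\em attractor} if
$A=\Omega_U\subset U$ for some $U$ which is random open in $S$. Its {\em
repeller} is
\[
R(\omega)=\{x\in S(\omega)|~\varphi(t,\omega)x\notin U(\theta_t\omega)
\ \mbox{for all}\ t\ge0\}.
\]
An ordered family $D=(M_1,\dots,M_n)$ of disjoint nonempty invariant random
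compact subsets of $S$ is a {\em Morse decomposition} if there are
attractors $\emptyset=A_0\varsubsetneq\dots\varsubsetneq A_n=S$, with
repellers $S=R_0\varsupsetneq\dots\varsupsetneq R_n=\emptyset$, such that
$M_k=A_k\cap R_{k-1}$. We write $M_D=\bigcup_kM_k$.
\end{definition}

\begin{definition}
An {\em orbit driven by $\omega$} is a family
$\gamma_t\in S(\theta_t\omega)$, $t\in\RR$, with
$\gamma_{t+u}=\varphi(u,\theta_t\omega)\gamma_t$ for $u\ge0$. An {\em
entire orbit through a random variable}, or briefly a {\em random orbit},
is a family of random variables $\sigma_t$, $t\in\RR$, such that
$\sigma(\omega)=(\sigma_t(\omega))_{t\in\RR}$ is an orbit driven by
$\omega$ for each $\omega$.
\end{definition}

A random orbit is jointly measurable, since
$\sigma_t(\omega)=\varphi(t-i,\theta_i\omega)\sigma_i(\omega)$ for integers
$i\le t$. Choosing successive preimages under the time-one maps, one finds
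an orbit through each point of $S(\omega)$. Choosing them measurably, one
finds a random orbit through each random variable in $S$; cf.
\cite[Corollaries 4.1 and 4.2]{Liu}. The same applies inside any invariant
random compact subset of $S$. For $T\subset\RR$ put
\[
\hat\sigma_t(\omega)=\sigma_t(\theta_{-t}\omega)\in S(\omega),\qquad
\Lambda^T_\sigma(\omega)=\bigcap_{r\ge0}
\overline{\{\hat\sigma_t(\omega)|~t\in T,\ |t|\ge r\}}.
\]
The limit sets of \cite{Liu} are $\Omega_\sigma=\Lambda_\sigma^{\RR^+}$ and
$\Omega^*_\sigma=\Lambda_\sigma^{\RR^-}$.

\begin{definition}
A set $T\subset\RR$ is {\em sparse} if it satisfies (\ref{sparse}). The
noise is {\em nontrivial} if there is a bounded real random variable $\xi$
such that, almost surely, $t\mapsto\xi(\theta_t\omega)$ is not Lebesgue
almost everywhere constant.
\end{definition}

If $\theta$ is ergodic and some event $E$ has $0<\PP(E)<1$, then the noise
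is nontrivial, by Birkhoff's theorem applied to $\xi=1_E$.

\begin{remark}\label{null}\rm
(i) If $\Omega_0\in\mathcal F$ has full measure, then
$\{\omega|~\theta_t\omega\in\Omega_0$ for a.e.\ $t\}$ is an invariant
measurable set of full measure, by Fubini's theorem.\\
(ii) If $G_m\in\mathcal F$ and $\PP(G_m)\to1$, then almost surely there is
an $m$ for which $\{t|~\theta_t\omega\in G_m\}$ has infinite measure in
both half-lines. Indeed, this set has density $\PP(G_m|\mathcal I)$ in both
half-lines, and the density vanishes with probability at most
$1-\PP(G_m)$.\\
(iii) A decreasing sequence of $\mathcal F^u$-measurable functions with
values in $[0,1]$ becomes $\mathcal F$-measurable when all its terms are
raised to $1$ on a suitable null set.
\end{remark}

\section{Limit sets of generic entire orbits}

Let $\mathcal E$ be the set of all random orbits, with the pseudometric
$\varrho(\sigma,\sigma')=\PP(\sigma\ne\sigma')$. The event here is
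measurable because an orbit is determined by its values at the integers.
If $\sum_j\varrho(\sigma^j,\sigma^{j+1})<\infty$, then $\sigma^j(\omega)$
is almost surely eventually independent of $j$. So $\mathcal E$ is
complete, and Baire's theorem applies to it.

The first lemma adapts the classical proof that measurable semigroups are
continuous. The second is a random covering argument.

\begin{lemma}\label{cont}
Assume that $\tau$ is a random orbit. Then $\hat\tau_t\to\tau_0$ in
probability as $t\to0$.
\end{lemma}

\noindent{\bf Proof.} Let $t_j\to0$. For each $\omega$ the map
$u\mapsto\hat\tau_u(\omega)$ is measurable, so continuity of translation
gives
$\int_0^1d(\hat\tau_{t_j-u}(\omega),\hat\tau_{-u}(\omega))\dd u\to0$. Take
expectations. By Fubini's theorem there are a subsequence and a number
$u\in(0,1)$ such that $\hat\tau_{t_j-u}\to\hat\tau_{-u}$ almost surely.
Since
\[
\hat\tau_t(\omega)=\varphi(u,\theta_{-u}\omega)\,
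\hat\tau_{t-u}(\theta_{-u}\omega),
\]
we get $\hat\tau_{t_j}\to\tau_0$ almost surely along this subsequence. As
$(t_j)$ was arbitrary, the lemma follows. \hfill$\Box$

\begin{lemma}\label{cover}
Assume that the noise is nontrivial and $0<\eta<1$. Then there are
$N\in\mathbb N$ and $h>0$ such that, for any $t_1<\dots<t_N\le t_1+h$, some
$E\in\mathcal F$ satisfies
\[
\PP(E)\le4\eta,\qquad \PP\Big(\bigcup_{i=1}^N\theta_{t_i}E\Big)\ge1-4\eta.
\]
\end{lemma}

\noindent{\bf Proof.} Let $\Xi(\omega)$ be the function
$t\mapsto\xi(\theta_t\omega)$, regarded as a random element of the Polish
space $L^1_{\rm loc}(\RR)$. Then $\Xi(\theta_u\omega)$ is the translate of
$\Xi(\omega)$ by $u$. The set $\{u|~\Xi(\theta_u\omega)=\Xi(\omega)\}$ is
therefore a closed subgroup of $\RR$. Almost surely it is proper, hence
discrete. Thus $\PP(\Xi\circ\theta_u=\Xi)\to0$ as $u\to0$, $u\ne0$.

Choose $N$ with $(1-\eta)^N\le\eta$, and then $h$ such that this
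probability is at most $\eta/N^2$ for $0<|u|\le h$. Given the $t_i$, the
$N$ points $\Xi(\theta_{-t_i}\omega)$ are distinct with probability at
least $1-\eta$. A Polish space has a refining sequence of finite Borel
partitions which separates points. For one of these partitions, the $N$
points lie in distinct cells with probability at least $1-2\eta$.

Select each cell independently with probability $\eta$, and let $E$ be the
preimage under $\Xi$ of the union of the selected cells. Averaged over the
selections,
\[
\PP(E)+\PP\{\omega|~\theta_{-t_i}\omega\notin E\ \mbox{for all}\ i\}
\]
is at most $\eta+2\eta+(1-\eta)^N\le4\eta$. Some selection therefore has
the required properties. \hfill$\Box$

\begin{theorem}\label{generic}
Assume that the noise is nontrivial and that $T\subset\RR$ is not sparse.
Then $\Lambda^T_\sigma=S$ almost surely for every $\sigma$ in a dense
$G_\delta$ subset of $\mathcal E$. In particular, a generic random orbit
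satisfies $\Omega_\sigma=\Omega^*_\sigma=S$ almost surely.
\end{theorem}

\noindent{\bf Proof.} Passing to a subset which is still not sparse, we may
take $T$ countable. For a random variable $y$ in $S$ and $j\in\mathbb N$,
let $\mathcal O(y,j)$ consist of those $\sigma$ for which
\[
\PP\big(d(\hat\sigma_t,y)<1/j\ \mbox{for some}\ t\in T\ \mbox{with}\
|t|\ge j\big)>1-2^{-j}.
\]
This set is open, because finitely many $t$ already give the strict
inequality and
$\PP(\hat\sigma_t\ne\hat\sigma'_t)\le\varrho(\sigma,\sigma')$.

To prove that it is dense, fix $\sigma^0\in\mathcal E$, a number $\eta>0$
with $5\eta<2^{-j}$, and a random orbit $\tau$ with $\tau_0=y$. Take $N,h$
from Lemma \ref{cover}. By Lemma \ref{cont} we can decrease $h$ so that
$\PP(d(\hat\tau_u,y)\ge1/j)\le\eta/N$ for $0\le u\le h$. Since $T$ is not
sparse, it contains points $t_1<\dots<t_N\le t_1+h$ with all $|t_i|\ge j$.
Let $E$ be the corresponding event and define a random orbit by
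\[
\sigma_t(\omega)=\left\{\begin{array}{ll}
\tau_{t-t_1}(\theta_{t_1}\omega),&\omega\in E,\\
\sigma^0_t(\omega),&\omega\notin E.
\end{array}\right.
\]
Then $\varrho(\sigma,\sigma^0)\le4\eta$, and
$\hat\sigma_{t_i}=\hat\tau_{t_i-t_1}$ on $\theta_{t_i}E$. So with
probability at least $1-5\eta$ we have $d(\hat\sigma_{t_i},y)<1/j$ for some
$i$. Thus $\sigma\in\mathcal O(y,j)$.

Now intersect the sets $\mathcal O(y,j)$ over all $j$ and over a dense
sequence of measurable selections $y$ of $S$. For $\sigma$ in the
intersection, the Borel--Cantelli lemma shows that almost surely the closed
set $\Lambda^T_\sigma(\omega)$ contains all the points $y(\omega)$. Hence
it equals $S(\omega)$. \hfill$\Box$

\begin{remark}\rm
Only countably many times were used. So these large limit sets persist
under any change of $\sigma$ on a null set.
\end{remark}

\section{Morse decomposition and entire orbits}

In this section $D=(M_1,\dots,M_n)$ is a family of disjoint nonempty
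invariant random compact subsets of $S$. Let $\rho(\omega)>0$ be the least
distance between points of two different sets $M_k(\omega)$, with $\rho=1$
if $n=1$.

\subsection{Characterization of Morse decompositions}

Let $\Delta$ be the compact set of all vectors $s$ of extended real numbers
with $+\infty=s_0\ge s_1\ge\dots\ge s_n=-\infty$. For $m\in\mathbb N$ and
$1\le k\le n$ put
\[
I^m_k(s)=\{t\in\RR|~s_k+m<t<s_{k-1}-m\}.
\]
If $|t-s_j|>m$ for $j=1,\dots,n-1$, then $t$ belongs to exactly one of the
intervals $I^m_k(s)$.

\begin{definition}
A {\em modulus} is a decreasing sequence of random variables
$\epsilon_m:\Omega\to[0,1]$ which tends to $0$ almost surely. Given a
modulus, we call $s\in\Delta$ an {\em itinerary} of an orbit $\gamma$
driven by $\omega$ if
\begin{equation}\label{itin}
d(\gamma_t,M_k(\theta_t\omega))\le\epsilon_m(\theta_t\omega)
\quad\mbox{for all}\ k,\ m\ \mbox{and}\ t\in I^m_k(s).
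\end{equation}
\end{definition}

Thus the orbit follows $M_k$ between the transition times $s_k$ and
$s_{k-1}$. Itineraries need not be unique. If $s$ is an itinerary of
$\gamma$, then $s-u$ is an itinerary of the orbit $\gamma_{u+\cdot}$ driven
by $\theta_u\omega$.

\begin{lemma}\label{comp}
Assume that a modulus is given.\\
(i) If $\gamma^j$ are orbits driven by $\omega$ with itineraries $s^j$,
then along a subsequence $\gamma^j$ converges pointwise to an orbit
$\gamma$, and $s^j$ converges to an itinerary of $\gamma$.\\
(ii) For $\omega$ in an invariant set of full measure, an orbit driven by
$\omega$ lies in $M_k$ if and only if it has the itinerary with
$s_{k-1}=+\infty$ and $s_k=-\infty$.
\end{lemma}

\noindent{\bf Proof.} (i) By compactness we may assume that $s^j$ converges
to some $s$ and that $\gamma^j_i$ converges for every integer $i$.
Continuity of the maps $\varphi(u,\theta_t\omega)$ then gives convergence at
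all real times, and shows that the limit is an orbit. If $t\in I^m_k(s)$,
then $t\in I^m_k(s^j)$ for large $j$, so (\ref{itin}) passes to the limit.

(ii) Necessity is clear. By Remark \ref{null}(i) we may assume that
$\epsilon_m(\theta_t\omega)\to0$ for almost every $t$. An orbit with the
stated itinerary then satisfies $\gamma_t\in M_k(\theta_t\omega)$ for almost
every $t$, and so for every $t$ by the invariance of $M_k$. \hfill$\Box$

\medskip
The next lemma uses entrance times into attracting neighborhoods. Such
times are used in \cite{AS,LJS} to construct Lyapunov functions.

\begin{lemma}\label{direct}
Assume that $D$ is a Morse decomposition. Then there is a modulus for which
every orbit has an itinerary. For each random orbit $\sigma$, the itinerary
of $\sigma(\omega)$ can be chosen to be an $\mathcal F$-measurable function
of $\omega$.
\end{lemma}

\noindent{\bf Proof.} Let $U_k$ be the neighborhood which defines $A_k$ and
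$R_k$, with $U_0=\emptyset$ and $U_n=S$. Since the attractors increase and
the repellers decrease, replacing $U_k$ by $U_1\cup\dots\cup U_k$ changes
neither $A_k$ nor $R_k$. So we may assume that the $U_k$ increase. Put
\begin{align*}
K^m_k(\omega)&=\overline{\bigcup_{t\ge m}
\varphi(t,\theta_{-t}\omega)U_k(\theta_{-t}\omega)},\\
Q^m_k(\omega)&=\{x\in S(\omega)|~\varphi(t,\omega)x\notin
U_k(\theta_t\omega)\ \mbox{for a.e.}\ t\in[0,m]\}.
\end{align*}
By the projection theorem, $K^m_k$ is a random compact set with respect to
$\mathcal F^u$. The set $Q^m_k$ is a random compact set, being the zero set
in $S$ of
$\int_0^md(\varphi(t,\omega)x,(S\backslash U_k)(\theta_t\omega))\dd t$.

As $m\to\infty$, $K^m_k$ decreases to $A_k$. We claim that $Q^m_k$
decreases to $R_k$ almost surely. Clearly $R_k\subset Q^m_k$. By
compactness, the sets $H_m=\{\omega|~K^m_k(\omega)\subset U_k(\omega)\}$
increase to $\Omega$. Apply Remark \ref{null}(ii) to
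$\mathcal F$-measurable subsets of them with the same probabilities. For
almost every $\omega$ we obtain an $m$ such that $\theta_t\omega\in H_m$ on
a set of positive times of infinite measure. Let
$x\in S(\omega)\backslash R_k(\omega)$, say
$\varphi(u,\omega)x\in U_k(\theta_u\omega)$. At all those times which
exceed $u+m$ we have
$\varphi(t,\omega)x\in K^m_k(\theta_t\omega)\subset U_k(\theta_t\omega)$.
Hence $x\notin\bigcap_lQ^l_k(\omega)$, which proves the claim.

The compact sets $K^m_k\cap Q^m_{k-1}$ therefore decrease to $M_k$ almost
surely. After the modification of Remark \ref{null}(iii),
\[
\epsilon_m=\max_{1\le k\le n}d(K^m_k\cap Q^m_{k-1}\,|\,M_k)
\]
is a modulus. For an orbit $\gamma$ driven by $\omega$ define
\[
s_k=\inf\big\{t\in\RR|~{\rm Leb}\{u\le t|~\gamma_u\in
U_k(\theta_u\omega)\}>0\big\},\qquad \inf\emptyset=+\infty.
\]
Then $s\in\Delta$. If $t>s_k+m$, the orbit is in $U_k$ at some time before
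$t-m$, so $\gamma_t\in K^m_k(\theta_t\omega)$. If $t<s_{k-1}-m$, then
$\gamma_t\in Q^m_{k-1}(\theta_t\omega)$. This gives (\ref{itin}). For
$\gamma=\sigma(\omega)$, the $s_k$ are measurable by Fubini's theorem.
\hfill$\Box$

\begin{lemma}\label{converse}
Assume that there is a modulus such that, for almost every $\omega$, every
orbit driven by $\omega$ has an itinerary. Then $D$ is a Morse
decomposition.
\end{lemma}

\noindent{\bf Proof.} The property assumed of $\omega$ is
$\theta$-invariant. By Remark \ref{null}(i) we may suppose that it holds
for all $\omega$, together with Lemma \ref{comp}(ii).

Let $G_m=\{\epsilon_m<\rho/3\}$. Let $\mu(\omega)$ be the least $m$ for
which $\{t|~\theta_t\omega\in G_m\}$ has infinite measure in both
half-lines. This random variable is $\theta$-invariant, and by Remark
\ref{null}(ii) we may suppose it finite everywhere. Put
$G=\{\omega|~\omega\in G_{\mu(\omega)}\}$ and
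\[
\ell(\omega)=\min\Big\{t\ge0\,\Big|~\int_0^t1_G(\theta_u\omega)\dd u
=4n\mu(\omega)\Big\}.
\]
Since the time spent in $G$ is infinite in both directions, $\ell$ is
finite and
\begin{equation}\label{ell}
t+\ell(\theta_t\omega)\to-\infty\quad\mbox{as}\ t\to-\infty.
\end{equation}

We first construct the neighborhoods. Choose a continuous
$\psi:\RR^+\to[0,1]$ which equals $1$ on $[0,1/3]$ and $0$ on
$[2/3,\infty)$. Put $U_0=\emptyset$ and, for $1\le k\le n$,
\begin{align*}
f_k(\omega,x)&=\psi\big(d(x,M_1(\omega)\cup\dots\cup M_k(\omega))
/\rho(\omega)\big),\\
F_k(\omega,x)&=\int_0^{\ell(\omega)}1_G(\theta_u\omega)\,
f_k(\theta_u\omega,\varphi(u,\omega)x)\dd u,\\
U_k(\omega)&=\{x\in S(\omega)|~F_k(\omega,x)>2n\mu(\omega)\}.
\end{align*}
The function $F_k$ is measurable in $\omega$ and continuous in $x$, so
$U_k$ is random open in $S$.

Let $\gamma$ be any orbit driven by $\omega$ and $s$ any itinerary of it.
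The times within distance $\mu$ of one of $s_1,\dots,s_{n-1}$ form a set of
measure at most $2(n-1)\mu$. Suppose that $u$ is outside this set and
$\theta_u\omega\in G$. Then $u\in I^\mu_j(s)$ for some $j$, and $\gamma_u$
is within $\rho(\theta_u\omega)/3$ of $M_j(\theta_u\omega)$. Here $j\le k$
if $u>s_k$, and $j>k$ if $u<s_k$. So $f_k(\theta_u\omega,\gamma_u)$ is $1$
in the first case and $0$ in the second. It follows that
$F_k(\omega,\gamma_0)>2n\mu$ if $s_k\le0$, and
$F_k(\omega,\gamma_0)<2n\mu$ if $s_k\ge\ell(\omega)$. After a shift of
time, this reads
\begin{equation}\label{key}
s_k\le t\ \Longrightarrow\ \gamma_t\in U_k(\theta_t\omega)\
\Longrightarrow\ s_k<t+\ell(\theta_t\omega).
\end{equation}

Next let $A_k(\omega)$ be the set of points $\gamma_0$, where $\gamma$ is
driven by $\omega$ and has an itinerary with $s_k=-\infty$. These sets
increase from $A_0=\emptyset$ to $A_n=S$. They are invariant, as one sees
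by shifting orbits, and compact by Lemma \ref{comp}(i). By (\ref{key}) we
have $A_k\subset U_k$, and invariance gives $A_k\subset\Omega_{U_k}$.

Conversely, let $y\in\Omega_{U_k}(\omega)$. There are times
$t_j\to-\infty$ and orbits $\gamma^j$ driven by $\omega$ such that
$\gamma^j_{t_j}\in U_k(\theta_{t_j}\omega)$ and $\gamma^j_0\to y$. By
(\ref{key}) and (\ref{ell}), their itineraries satisfy $s^j_k\to-\infty$.
Lemma \ref{comp}(i) gives $y\in A_k(\omega)$. Thus $A_k=\Omega_{U_k}$. If
only integer times are used in the definition of $\Omega_{U_k}$, we get a
set between $A_k$ and $\Omega_{U_k}$, hence $A_k$ again. This description,
together with a dense sequence of selections of $S$, shows that $A_k$ is a
random compact set. So $A_k$ is an attractor.

Finally, (\ref{key}) shows that for any orbit and any of its itineraries,
\[
\gamma_0\in R_k(\omega)\quad\Longleftrightarrow\quad s_k=+\infty.
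\]
Hence the $R_k$ decrease, and $A_k\cap R_{k-1}$ consists of the points of
orbits having an itinerary with $s_{k-1}=+\infty$ and $s_k=-\infty$. By
Lemma \ref{comp}(ii) this set is $M_k$. All inclusions are strict, because
the nonempty set $M_k$ lies in $A_k\backslash A_{k-1}$ and in
$R_{k-1}\backslash R_k$. \hfill$\Box$

\begin{definition}
Assume that $\sigma$ is a random orbit and $s:\Omega\to\Delta$ is
measurable. The {\em $k$-th limit set of $\sigma$ relative to $s$} is
\[
\Gamma^k_{\sigma,s}(\omega)=\bigcap_{m\ge1}\overline{\{\hat\sigma_t(\omega)|
~s_k(\theta_{-t}\omega)+m<t<s_{k-1}(\theta_{-t}\omega)-m\}}.
\]
\end{definition}

\begin{theorem}\label{main}
Consider the following statements.
\begin{description}
\item[(a)] $D$ is a Morse decomposition of $S$.
\item[(b)] There is a modulus such that, for almost every $\omega$, every
orbit driven by $\omega$ has an itinerary.
\item[(c)] For every random orbit $\sigma$ there is a measurable
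$s:\Omega\to\Delta$ such that $\Gamma^k_{\sigma,s}\subset M_k$ almost
surely for $k=1,\dots,n$.
\end{description}
Then {\rm(a)} and {\rm(b)} are equivalent, and they imply {\rm(c)}. If the
noise is nontrivial, all three are equivalent.
\end{theorem}

\noindent{\bf Proof.} Lemmas \ref{direct} and \ref{converse} give the
equivalence of (a) and (b). Assume (a), and let $s$ be the measurable
itinerary of $\sigma$. Applying (\ref{itin}) to $\sigma(\theta_{-t}\omega)$
at time $t$, we obtain
\begin{equation}\label{pull}
d(\hat\sigma_t(\omega),M_k(\omega))\le\epsilon_m(\omega)
\quad\mbox{whenever}\ t\in I^m_k(s(\theta_{-t}\omega)).
\end{equation}
This implies (c).

Now assume (c), and let the noise be nontrivial. By Theorem \ref{generic}
there is a random orbit $\sigma$ with $\Omega_\sigma=S$ almost surely. Take
$s$ from (c) for this one orbit and put
\[
\epsilon_m(\omega)=\max_k\ \sup\{d(\hat\sigma_t(\omega),M_k(\omega))|~
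t\in I^m_k(s(\theta_{-t}\omega))\}.
\]
These functions are $\mathcal F^u$-measurable by the projection theorem. By
(c) and the compactness of $S(\omega)$, they decrease to $0$ almost surely.
Remark \ref{null}(iii) turns them into a modulus satisfying (\ref{pull})
for every $\omega$. For each $t\in\RR$ the formula
\[
\gamma^t_u=\sigma_{t+u}(\theta_{-t}\omega)=\hat\sigma_{t+u}(\theta_u\omega),
\qquad u\in\RR,
\]
defines an orbit driven by $\omega$. By (\ref{pull}), applied at
$\theta_u\omega$ and time $t+u$, it has the itinerary
$s(\theta_{-t}\omega)-t$.

For almost every $\omega$ we have
$\Omega_\sigma(\theta_{-l}\omega)=S(\theta_{-l}\omega)$ for all
$l\in\mathbb N$, so that $\{\gamma^t_{-l}|~t\in\RR\}$ is dense in
$S(\theta_{-l}\omega)$. Let $\gamma$ be any orbit driven by such an
$\omega$. By continuity of $\varphi$ in the state, there is a $t_l$ with
$d(\gamma^{t_l}_i,\gamma_i)<1/l$ for all integers $|i|\le l$. Then
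$\gamma^{t_l}\to\gamma$ pointwise, and $\gamma$ has an itinerary by Lemma
\ref{comp}(i). This is (b). \hfill$\Box$

\begin{remark}\rm
Condition (c) asks for no uniformity in $\sigma$. If $\Omega$ is a single
point, it is exactly the orbit condition of Theorem \ref{det}. Indeed, put
\begin{equation}\label{pq}
p=\min\{k|~s_k<+\infty\},\qquad q=\min\{k|~s_k=-\infty\},
\end{equation}
so that $1\le p\le q\le n$. If $p<q$, then $\Gamma^p_{\sigma,s}$ and
$\Gamma^q_{\sigma,s}$ are the omega- and alpha-limit sets. If $p=q$, then
$\Gamma^p_{\sigma,s}$ is the closure of the orbit. The remaining limit sets
are empty.
\end{remark}

\subsection{Limit sets of arbitrary entire orbits}

To return to ordinary limit sets, we must count the times $t$ which are
close to a transition time of $\sigma(\theta_{-t}\omega)$. The following
instance of the mass transport principle does this.

\begin{lemma}\label{mass}
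Assume that $\nu$ is a Borel measure on $\RR$ with
$\|\nu\|:=\sup_r\nu([r,r+1])<\infty$, and that $\zeta$ is a random variable
with values in $[-\infty,\infty]$. Then for $m\in\mathbb N$,
\[
\int_\Omega\nu\{t|~|t-\zeta(\theta_{-t}\omega)|\le m\}\,\PP({\rm d}\omega)
\le2m\|\nu\|.
\]
\end{lemma}

\noindent{\bf Proof.} By Fubini's theorem and the invariance of $\PP$, the
left side equals
\[
\int_\RR\PP(|t-\zeta|\le m)\,\nu({\rm d}t)
=\EE\,\nu\{t|~|t-\zeta|\le m\}.
\]
The last set is empty or an interval of length $2m$. \hfill$\Box$

\begin{theorem}\label{every}
Assume that $D$ is a Morse decomposition of $S$. Then every random orbit
$\sigma$ has the following properties.
\begin{description}
\item[(i)] If $T$ is sparse, then $\Lambda^T_\sigma\subset M_D$ almost
surely.
\item[(ii)] For almost every $\omega$ there is a set $Z(\omega)\subset\RR$
of finite Lebesgue measure such that
$d(\hat\sigma_t(\omega),M_D(\omega))\to0$ as $|t|\to\infty$,
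$t\notin Z(\omega)$.
\item[(iii)] There are random indices $p\le q$ such that
\begin{align*}
d(\sigma_t(\omega),M_{p(\omega)}(\theta_t\omega))&\to0\quad(t\to+\infty),\\
d(\sigma_t(\omega),M_{q(\omega)}(\theta_t\omega))&\to0\quad(t\to-\infty)
\end{align*}
in probability, and almost surely in Ces\`aro mean. Almost surely,
$p(\omega)=q(\omega)$ if and only if $\sigma(\omega)$ lies in one Morse set.
\item[(iv)] For every $\eta>0$ there is a random orbit $\sigma'$ with
$\PP(\sigma'\ne\sigma)<\eta$ and
$\Omega_{\sigma'}\cup\Omega^*_{\sigma'}\subset M_D$ almost surely.
\end{description}
\end{theorem}

\noindent{\bf Proof.} Take the modulus and the measurable itinerary $s$ from
Lemma \ref{direct}, and put
\[
Z_m(\omega)=\{t|~d(\hat\sigma_t(\omega),M_D(\omega))>\epsilon_m(\omega)\}.
\]
By (\ref{pull}), each $t\in Z_m(\omega)$ satisfies
$|t-s_k(\theta_{-t}\omega)|\le m$ for some $1\le k\le n-1$. Lemma
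\ref{mass} gives the bound
\begin{equation}\label{bound}
\EE\,\nu(Z_m)\le2m(n-1)\|\nu\|,
\end{equation}
which does not depend on $\sigma$.

(i) After removing a bounded part of $T$, we can take for $\nu$ the counting
measure of $T$. Then almost surely $T\cap Z_m(\omega)$ is finite for every
$m$. So $d(\Lambda^T_\sigma|M_D)\le\epsilon_m$ for every $m$.

(ii) Take for $\nu$ the Lebesgue measure. Almost surely all $Z_m(\omega)$
have finite measure. Choose $r_m=r_m(\omega)$ such that
$Z_m(\omega)\backslash[-r_m,r_m]$ has measure at most $2^{-m}$, and let
$Z(\omega)$ be the union of these sets. If $t\notin Z(\omega)$ and
$|t|>r_m$, then
$d(\hat\sigma_t(\omega),M_D(\omega))\le\epsilon_m(\omega)$.

(iii) Define $p,q$ by (\ref{pq}). For $t>s_p+m$ the first distance is at
most $\epsilon_m(\theta_t\omega)$. So its expectation has upper limit at
most $\EE\epsilon_m$, and by Birkhoff's theorem its time average has upper
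limit at most $\EE(\epsilon_m|\mathcal I)$ almost surely. Both bounds
decrease to $0$. The same argument applies to the second distance for
$t<s_{q-1}-m$. If $p=q$, the orbit lies in $M_p$ by Lemma \ref{comp}(ii).
Conversely, if it lies in $M_k$, its distance from any other Morse set is at
least $\rho(\theta_t\omega)$. The time averages of this function tend to
$\EE(\rho|\mathcal I)>0$, so $p=q=k$ almost surely on this event.

(iv) Choose $c$ such that, on an event $E$ of probability greater than
$1-\eta$, all finite entries of $s$ lie in $[-c,c]$. Let $\sigma'$ equal
$\sigma$ on $E$, and a random orbit in $M_1$ off $E$. By (\ref{pull}),
$d(\hat\sigma'_t(\omega),M_D(\omega))\le\epsilon_m(\omega)$ for all
$|t|>c+m$. \hfill$\Box$

\begin{corollary}\label{dich}
Assume that $D$ is a Morse decomposition, that $\PP(M_D\ne S)>0$, and that
the noise is nontrivial. Then $\Lambda^T_\sigma\subset M_D$ holds almost
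surely for every random orbit $\sigma$ if and only if $T$ is sparse.
\end{corollary}

\noindent{\bf Proof.} Combine Theorem \ref{generic} and Theorem
\ref{every}(i). \hfill$\Box$

\begin{remark}\rm
Under the hypotheses of Corollary \ref{dich}, the orbits with
$\Omega_\sigma\cup\Omega^*_\sigma\subset M_D$ form a dense but meagre
subset of $\mathcal E$, and $Z(\omega)$ cannot in general be taken bounded.
Since $\Omega_\sigma$ depends only on $\sigma_0$, part (i) of
\cite[Theorem 4.1]{Liu} fails for every such decomposition. In discrete
time, on the other hand, the proofs of Lemma \ref{direct} and Theorem
\ref{every}(i) go through with sums in place of time integrals. There Liu's
question has a positive answer without any modification.
\end{remark}

The next corollary contains \cite[Theorem 4.1(ii)]{Liu}, from which the
absence of cycles follows.

\begin{corollary}
Assume that $D$ is a Morse decomposition, that $T_\pm\subset\RR^\pm$ are
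unbounded, and that $\Lambda^{T_+}_\sigma\subset M_i$ and
$\Lambda^{T_-}_\sigma\subset M_j$ almost surely. Then $i\le j$, with
equality if and only if $\sigma$ lies in $M_i$ almost surely.
\end{corollary}

\noindent{\bf Proof.} By compactness and the invariance of $\PP$,
$d(\sigma_t,M_i\circ\theta_t)\to0$ in probability along $T_+$. On
$\{p\ne i\}$ we have
\[
\rho\circ\theta_t\le d(\sigma_t,M_i\circ\theta_t)
+d(\sigma_t,M_{p(\cdot)}(\theta_t\cdot)).
\]
The right side tends to $0$ in probability, while the left side has the law
of $\rho>0$. So $p=i$ almost surely, and likewise $q=j$. Now apply Theorem
\ref{every}(iii). \hfill$\Box$

\medskip
The inclusion in Theorem \ref{every}(i) has a version which needs no
compactness. It applies to each of the attractor-repeller pairs used in
\cite[Theorem 3.1]{Liu} to describe the random chain recurrent set.

\begin{proposition}
Assume that $U(\omega)\subset X$ is open with measurable graph, and let
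$R(\omega)$ be the set of $x\in X$ with
$\varphi(t,\omega)x\notin U(\theta_t\omega)$ for all $t\ge0$. Let $\sigma$
be a measurable forward or entire orbit in $X$, and let $T$ be a sparse
subset of its time domain. Then $\Lambda^T_\sigma\subset\Omega_U\cup R$
almost surely.
\end{proposition}

\noindent{\bf Proof.} The time
$\zeta(\omega)=\inf\{t|~\sigma_t(\omega)\in U(\theta_t\omega)\}$ is
$\mathcal F^u$-measurable. We may take $T$ countable, with boundedly many
points in each unit interval. Lemma \ref{mass}, applied to an
$\mathcal F$-measurable version of $\zeta$, then shows that almost surely
$|t-\zeta(\theta_{-t}\omega)|\to\infty$ as $|t|\to\infty$ in $T$.

Let $y=\lim\hat\sigma_{t_j}(\omega)$ with $t_j\in T$ and $|t_j|\to\infty$.
Along a subsequence, $t_j-\zeta(\theta_{-t_j}\omega)$ tends to $+\infty$ or
to $-\infty$. In the first case $y\in\Omega_U(\omega)$. In the second case,
for each $u\ge0$ we have
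$\varphi(u,\omega)\hat\sigma_{t_j}(\omega)\notin U(\theta_u\omega)$ for
large $j$. Since $U(\theta_u\omega)$ is open, $y\in R(\omega)$.
\hfill$\Box$

\subsection{Two counterexamples}

Both examples use the same noise. Put $P_k=e^k$, and let
$\Omega=\prod_{k\ge1}\RR/P_k\mathbb Z$ carry the Haar measure and the flow
$\theta_t\omega=(\omega_k+t)_k$. The flow is ergodic because the numbers
$1/P_k$ are rationally independent. Let $g_k\ge0$ be a smooth function on
$\RR/P_k\mathbb Z$, supported in $[0,1]$, with integral $P_k$. The unit time
intervals on which $\omega_k+t\in[0,1]$ will be called {\em $k$-pulses}.
Since $\sum1/P_k<\infty$, we may restrict $\Omega$ to the invariant set of
full measure on which each bounded time interval meets only finitely many
pulses. Put $b_k(t,\omega)=\int_0^tg_k(\omega_k+u)\dd u$. By periodicity,
\begin{equation}\label{per}
|b_k(t,\omega)-b_k(t',\omega)-(t-t')|\le P_k.
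\end{equation}

\begin{example}\label{ex1}\rm
We show that condition (c) of Theorem \ref{main} cannot be replaced by
pathwise convergence of all orbits, even together with (i)--(iii) of Theorem
\ref{every}. Choose smooth functions $\chi_k:[0,1]\to[0,1]$ with disjoint
supports, and points $a_k$ with $\chi_k(a_k)=1$. On
$S=[-\infty,\infty]\times[0,1]$ consider the random flow
\[
\varphi(t,\omega)(r,a)=\Big(r-t+\frac12\sum_k\chi_k(a)b_k(t,\omega),\ a\Big).
\]
In the coordinates $(\arctan r,a)$ it is generated by a smooth random vector
field on a closed rectangle. Let $M_1=\{-\infty\}\times[0,1]$ and
$M_2=\{+\infty\}\times[0,1]$.

Consider an orbit $(r(t),a)$ outside $M_1\cup M_2$, and choose $k$ such that
$\chi_j(a)=0$ for $j\ne k$. By (\ref{per}),
\[
r(t)-r(t')\le-\tfrac12(t-t')+\tfrac12P_k\qquad(t\ge t').
\]
So for every $\omega$ the orbit converges to $M_1$ as $t\to+\infty$ and to
$M_2$ as $t\to-\infty$. In particular (iii) holds.

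The same inequality confines the times with $|r(t)|\le m$ to an interval of
length $P_k+4m$. This interval meets at most $4m+3$ of the $k$-pulses, and
between them $\dot r=-1$. Hence these times are covered by
$C_m=(4m+4)(2m+1)$ unit intervals, whatever the orbit. As in Lemma
\ref{mass}, every random orbit satisfies
\[
\EE\,\nu\{t|~\hat\sigma_t\in[-m,m]\times[0,1]\}\le C_m\|\nu\|,
\]
and (i) and (ii) follow just as they did from (\ref{bound}).

Nevertheless $M_1$ is not an attractor. Put $x_k=(-P_k/8,a_k)$ and
$t_k=P_k/4$. With probability tending to $1/4$, the interval $[0,t_k]$
contains a whole $k$-pulse. In that case the first coordinate of
$\varphi(t_k,\omega)x_k$ is at least $P_k/8$. For any random open
neighborhood $U$ of $M_1$ we have $\PP(x_k\in U)\to1$. So $M_1$ does not
attract $U$ even in probability, and $\Omega_U\ne M_1$. The first set of a
Morse decomposition is the attractor $A_1$. Therefore $(M_1,M_2)$ is not a
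Morse decomposition.
\end{example}

\begin{example}\label{ex2}\rm
In a weak Morse decomposition \cite{CDS,ACR}, each attractor is only
required to attract in probability the random compact subsets of a forward
invariant open neighborhood. We show that Theorem \ref{every}(i) can then
fail. On $S=[-\infty,\infty]$ let
\[
\varphi(t,\omega)r=r+c(t,\omega),\qquad
c(t,\omega)=\sum_kk^{-2}\big(b_k(t,\omega)-t\big).
\]
For large $t$ put $K=\lceil\log t+\frac12\log\log t\rceil$. The probability
that $[0,t]$ meets a $k$-pulse with $k>K$ is at most $(t+1)e^{-K}$, which
tends to $0$. Outside this event, (\ref{per}) gives
\[
c(t,\omega)=-t\sum_{k>K}k^{-2}+O(K^{-2}e^K)=-(1+o(1))\frac t{\log t}.
\]
So $\{-\infty\}$ attracts in probability every random compact subset of
$[-\infty,\infty)$, and $(\{-\infty\},\{+\infty\})$ is a weak Morse
decomposition.

We also have $c(t,\cdot)/t\to0$ in probability. This is known to imply
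recurrence (cf.\ \cite{Dek}); we include the short argument. For
$L\in\mathbb N$ let
\[
E_L=\{\omega|~|c(j,\theta_{-j}\omega)|>1\ \mbox{for all integers}\ j\ge L\}.
\]
If $j-i\ge L$ and $\theta_j\omega\in E_L$, then
$|c(j,\omega)-c(i,\omega)|>1$. A unit interval therefore contains
$c(j,\omega)$ for at most $L$ integers $j$ with $\theta_j\omega\in E_L$.
Consequently, for $\delta>0$ and $N\to\infty$,
\[
N\PP(E_L)-o(N)\le\sum_{j=1}^N\PP\{\omega|~\theta_j\omega\in E_L,\
|c(j,\omega)|\le\delta N\}\le L(2\delta N+1).
\]
As $\delta$ is arbitrary, $\PP(E_L)=0$ for all $L$. Hence, for the random
orbit through the point $0$, the set $\Lambda^{\mathbb N}_\sigma$ meets
$[-1,1]$ almost surely. It is thus not contained in the union of the weak
Morse sets.
\end{example}

\end{document}
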